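# Primitive vectors of Kac modules and Verma modules of gl(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Hughes and King constructed a primitive vector in a finite-dimensional Kac module for each unlinked code. We classify the primitive vectors of dominant weight in Kac modules of arbitrary complex highest weight. They are unique up to scalar, and they exist exactly when two multisegments correspond under the Zelevinsky involution. For finite-dimensional Kac modules this covers every primitive vector, and we give one closed formula for all of them. We also determine all homomorphisms between Verma modules of $\mathfrak{gl}(m|n)$ for the distinguished Borel subalgebra. Finally, we show that uniqueness fails for non-dominant weights in Kac modules.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ over $\mathbb C$. Let $\mathfrak n^+=\mathfrak n_0^+\oplus\mathfrak g_1$ be the strictly upper triangular matrices. A *primitive vector* is a nonzero weight vector killed by $\mathfrak n^+$. We ignore the parity of homomorphisms. Since $\mathfrak n^+\subset\mathfrak{sl}(m|n)$, our results apply to $\mathfrak{sl}(m|n)$ by restriction.

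For $1\le i,k\le m$ and $1\le j,l\le n$, put $\bar\imath=m+1-i$ and
$$A_{ik}=-E_{\bar k,\bar\imath},\qquad B_{jl}=E_{m+j,m+l},\qquad f_{ij}=E_{m+j,\bar\imath},\qquad e_{ij}=E_{\bar\imath,m+j}.$$
The $A_{ik}$ and $B_{jl}$ are standard generators of $\mathfrak g_0\cong\mathfrak{gl}_m\oplus\mathfrak{gl}_n$. Those with $i<k$ or $j<l$ span $\mathfrak n_0^+$. Let $V$ and $W$ be the natural modules of the two factors, with bases $v_i$ and $w_j$. Then $f_{ij}\mapsto v_i\otimes w_j$ identifies $\mathfrak g_{-1}$ with $V\otimes W$, and
$$[e_{ij},f_{kl}]=\delta_{ik}B_{lj}-\delta_{jl}A_{ki}.\tag{1}$$

We record a weight $\lambda$ by its *labels*
$$a_i=\lambda(A_{ii})-i+1,\qquad b_j=\lambda(B_{jj})-j+1 .$$
Throughout, $\lambda=(a;b)$ and $\mu=(a';b')$. If $\gamma_{ij}$ is the root of $e_{ij}$, then $(\lambda+\rho,\gamma_{ij})=b_j-a_i$. Subtracting $\gamma_{ij}$ from $\lambda$ raises $a_i$ and $b_j$ by one.

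Write $M(a)$ and $L(a)$ for the Verma and simple $\mathfrak{gl}_m$-modules with labels $a$, and $1_a$ for their highest vector. Use the same notation for $\mathfrak{gl}_n$. For a $\mathfrak g_0$-module $X$, let $K(X)=\Lambda\mathfrak g_{-1}\otimes X$ be the module induced from $\mathfrak g_0\oplus\mathfrak g_1$, with $\mathfrak g_1X=0$. The Kac module and the Verma module are
$$K(\lambda)=K(L(a)\otimes L(b)),\qquad M(\lambda)=K(M_0(\lambda)),\quad\text{where } M_0(\lambda)=M(a)\otimes M(b).$$
The module $K(\lambda)$ is finite-dimensional exactly when $a$ and $b$ are strictly decreasing with integer differences.

### 1.2 Previous results

*Finite-dimensional Kac modules.* Su, Hughes and King [SHK, Theorems 6.6 and 6.12] constructed, by a recursion, a primitive vector for each unlinked code. The composition factors were determined by Serganova [Se] and Brundan [B], and Su [Su] proved the conjectured parametrization by codes.

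The submodule structure is now known [SZ, BS, BDHS], as are the homomorphisms between the analogous parabolic Verma modules [BES]. We therefore claim no novelty for the list of primitive weights in the finite-dimensional case. The best closed formula we know for the vectors themselves is that of Liu, Luo and Wang [LLW]. It treats $\mu=\lambda-\gamma$ for a single odd root $\gamma$.

*Infinite-dimensional modules.* For an atypical odd root $\gamma$, [LLW] proves that $\operatorname{Hom}(M(\lambda-\gamma),M(\lambda))=\mathbb C$. Musson [M] studies Šapovalov elements, their products along orthogonal odd roots, and the cases $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(2|2)$. For typical integral $\lambda$, all homomorphisms from Verma modules to $M(\lambda)$ come from $\mathfrak g_0$. See Chen and Mazorchuk [CM], who note that this also follows from work of Gorelik.

We know of no classification for general atypical infinite-dimensional Kac or Verma modules. Even the bound $\dim\operatorname{Hom}(M(\mu),M(\lambda))\le1$ appears as a hypothesis in the last remark of [CM, §4].

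### 1.3 New results

Call a tuple $a'$ *dominant* if $a'_i-a'_k\notin\{-1,-2,\dots\}$ for all $i<k$. Call $\mu$ dominant if $a'$ and $b'$ are. Singular and non-integral weights are allowed. Every primitive weight of a finite-dimensional module is dominant.

A *segment* is a set $[p,q]=\{p,p+1,\dots,q\}\subset\mathbb C$, and $[p]=[p,p]$. A *multisegment* is a finite formal sum of segments. Call a pair $(a,a')$ *admissible* if

- $a'_i-a_i\in\mathbb Z_{\ge0}$ for all $i$, and
- $a_i\le a_k$ whenever $i<k$ and $a'_i=a'_k$.

For such a pair put $\mathfrak m(a,a')=\sum_i[a_i,a'_i-1]$, omitting empty segments. Let $\mathfrak m\mapsto\mathfrak m^\#$ be the Zelevinsky involution. An elementary algorithm for it is recalled in §2.

**Theorem A.** *Let $\lambda$ be any weight and let $\mu$ be dominant. Then $K(\lambda)$ has a primitive vector of weight $\mu$ if and only if $(a,a')$ and $(b,b')$ are admissible and*
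$$\mathfrak m(a,a')^\#=\mathfrak m(b,b').$$
*The vector is then unique up to a scalar.*

For example, $([0,1]+[0])^\#=[1]+[0]+[0]$. So the infinite-dimensional $\mathfrak{gl}(2|3)$-module $K(0,0;1,0,0)$ has a primitive vector of weight $(2,1;2,1,1)$.

For the closed formula, let $a$ be strictly decreasing with integer differences. Let $\mathcal W(a,a')$ be the set of words $c=(c_1,\dots,c_d)$ that carry $a$ to $a'$ in the following sense. Step $k$ raises by one an entry equal to $c_k$, and the entries stay distinct at every step. These words are the content sequences of the standard tableaux of a skew shape.

For a $\mathfrak{gl}_m$-highest vector $z$ with labels $l$, and a position $r$ that can be raised in this way, define
$$\Theta_rz=\sum_{s\ge0}\ \sum_{r=i_0>i_1>\dots>i_s\ge1}\frac{A_{i_{s-1}i_s}\cdots A_{i_1i_2}A_{i_0i_1}z}{\prod_{t=1}^s(l_r-l_{i_t}+1)}\otimes v_{i_s}.\tag{2}$$
If step $k$ of $c$ raises position $r_k$, put
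$$\xi_c=\Theta_{r_d}\cdots\Theta_{r_1}1_a\in L(a)\otimes V^{\otimes d}.$$
Define $\eta_c\in L(b)\otimes W^{\otimes d}$ for $c\in\mathcal W(b,b')$ in the same way. Define a linear map $\omega$, which reverses the order of the $W$-factors, by
$$\omega\big((z'\otimes v_{i_1}\otimes\dots\otimes v_{i_d})\otimes(z''\otimes w_{j_d}\otimes\dots\otimes w_{j_1})\big)=f_{i_1j_1}\cdots f_{i_dj_d}(z'\otimes z'').\tag{3}$$
Finally, let $\bar c$ be the reverse of $c$, and let $\operatorname{inv}(c)=\#\{k<l:c_k>c_l\}$.

**Theorem B.** *A finite-dimensional $K(\lambda)$ has a primitive vector of weight $\mu$ if and only if some $c\in\mathcal W(a,a')$ has $\bar c\in\mathcal W(b,b')$. In that case reversal is a bijection between the two sets, and the primitive vectors of weight $\mu$ are the nonzero multiples of*
$$\sum_{c\in\mathcal W(a,a')}(-1)^{\operatorname{inv}(c)}\,\omega(\xi_c\otimes\eta_{\bar c}).\tag{4}$$

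In particular, (4) gives every vector of [SHK] in closed form.

Write $\mu\uparrow\nu$ if $\mu$ is obtained from $\nu$ by a possibly empty sequence of the following moves: interchange two labels $l_i,l_k$ of the same tuple, where $i<k$ and $l_i-l_k\in\mathbb Z_{>0}$. The theorem of Verma and Bernstein–Gelfand–Gelfand says that $\operatorname{Hom}_{\mathfrak g_0}(M_0(\mu),M_0(\nu))\neq0$ if and only if $\mu\uparrow\nu$ [H, §5.1]. The next theorem is its analogue for $\mathfrak{gl}(m|n)$.

**Theorem C.** *For all weights $\lambda$ and $\mu$,*
$$\dim\operatorname{Hom}_{\mathfrak g}(M(\mu),M(\lambda))\le1 .$$
*Equality holds if and only if there is a possibly empty set $S$ of pairwise orthogonal positive odd roots, all orthogonal to $\lambda+\rho$, such that*
$$\mu\uparrow\lambda-\sum_{\gamma\in S}\gamma .$$

When $M_0(\lambda)$ is simple we have $K(\lambda)=M(\lambda)$. Theorem C then gives all primitive vectors of $K(\lambda)$, dominant or not. For general $\lambda$, uniqueness needs the dominance hypothesis of Theorem A.

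**Theorem D.** *For each $k\ge1$, some Kac module $K(\lambda)$ of $\mathfrak{gl}(4k|4k)$ has $2^k$ linearly independent primitive vectors of the same weight.*

We do not list the non-dominant primitive weights of a general $K(\lambda)$. Proposition 1 below reduces that problem to finite-dimensional modules over a Hecke algebra.

## 2. Quoted results on Hecke algebras

The degenerate affine Hecke algebra $H_d$ is generated by the symmetric group $S_d=\langle s_1,\dots,s_{d-1}\rangle$ and commuting elements $x_1,\dots,x_d$. The further relations are
$$x_{k+1}=s_kx_ks_k+s_k,\qquad s_kx_l=x_ls_k\quad(l\ne k,k+1).$$
It has an automorphism $\tau$ given by
$$\tau(s_k)=-s_{d-k},\qquad\tau(x_k)=x_{d+1-k}.$$
It also has an anti-automorphism fixing all $s_k$ and $x_k$. For a finite-dimensional module $E$, let $E^\tau$ be its twist by $\tau$. Let $E^\vee$ be its dual, made a module through the anti-automorphism.

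**(H1) Classification** ([Z]; see [Sz, §2]). A segment $[p,q]$ defines a character of $H_{q-p+1}$ by $s_k\mapsto1$, $x_k\mapsto p+k-1$. Given a multisegment $\mathfrak m$, order its segments so that their right ends form a dominant tuple, and induce the product of their characters. The induced module has a unique simple quotient $Z(\mathfrak m)$. This gives a bijection between multisegments of total size $d$ and simple $H_d$-modules.

The *support* of $\mathfrak m$ is the multiset union of its segments. Every joint eigenvalue of $(x_1,\dots,x_d)$ on $Z(\mathfrak m)$ is an ordering of the support.

**(H2) The involution.** The Zelevinsky involution is defined by $Z(\mathfrak m)^\tau\cong Z(\mathfrak m^\#)$. It preserves supports. Mœglin and Waldspurger [MW] showed how to compute it; see [LTV] for the Hecke algebra formulation and [L] for the passage to the degenerate algebra. Treat each coset of $\mathbb Z$ separately, as follows.

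1. Choose a shortest segment with the largest right end $e$.
2. Among segments ending at $e-1$ and starting strictly before the last chosen one, choose a shortest. Continue with $e-2,e-3,\dots$ as long as possible, say down to $e-k$.
3. Record $[e-k,e]$ as a segment of $\mathfrak m^\#$. Delete the right end of each chosen segment and repeat.

**(H3) The Arakawa–Suzuki functor** ([AS], [Sz, §§3.1, 3.2, 4.1]). Let $X$ be a highest weight $\mathfrak{gl}_m$-module. Number the factors of $X\otimes V^{\otimes d}$ as $0,\dots,d$. Let $\Omega_{pq}$ be $\sum A_{ik}\otimes A_{ki}$ acting in factors $p$ and $q$. For $p,q\ge1$ it is the flip of those factors. Then
$$s_k=\Omega_{k,k+1},\qquad x_k=\sum_{0\le p<k}\Omega_{pk}$$
define an action of $H_d$ that commutes with $\mathfrak{gl}_m$.

Let $E(X,a')$ be the $H_d$-module of highest vectors with labels $a'$ in $X\otimes V^{\otimes d}$. Suzuki's theorem states that, for dominant $a'$ and $d=\sum_i(a_i'-a_i)$,
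$$E(L(a),a')\cong\begin{cases}Z(\mathfrak m(a,a'))&\text{if $(a,a')$ is admissible,}\\0&\text{otherwise.}\end{cases}$$

The operators $s_k$ and $x_k$ are self-adjoint for the nondegenerate contravariant form on $L(a)\otimes V^{\otimes d}$. For dominant $a'$ this form is nondegenerate on $E=E(L(a),a')$, so $E^\vee\cong E$.

The generators $x_k$ and the segments in [Sz] differ from ours by the common shift $(m-1)/2$.

## 3. Primitive vectors are Hecke algebra homomorphisms

Let $X'$ and $X''$ be highest weight modules for $\mathfrak{gl}_m$ and $\mathfrak{gl}_n$, with labels $a$ and $b$. Put $X=X'\otimes X''$. The weight space $K(X)_\mu$ is zero unless
$$d:=\sum_i(a'_i-a_i)=\sum_j(b'_j-b_j)\in\mathbb Z_{\ge0}.$$
Assume this holds. Then $K(X)_\mu\subset\Lambda^d\mathfrak g_{-1}\otimes X$. Put $E'=E(X',a')$ and $E''=E(X'',b')$.

**Proposition 1.** *The map $\omega$ of (3) restricts to an isomorphism from*
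$$\{u\in E'\otimes E'':\ (h\otimes1)u=(1\otimes\tau(h))u\ \text{ for }h=s_1,\dots,s_{d-1},x_1\}\tag{5}$$
*onto the space of $\mathfrak n^+$-invariants in $K(X)_\mu$. The space (5) is isomorphic to $\operatorname{Hom}_{H_d}(E'^{\vee},E''^{\tau})$.*

*Proof.* The case $d=0$ is clear, so let $d\ge1$. Pair the $k$-th copy of $V$ with the $(d+1-k)$-th copy of $W$. This identifies the domain of $\omega$ with $T=\mathfrak g_{-1}^{\otimes d}\otimes X$. Number the copies of $\mathfrak g_{-1}$ as $1,\dots,d$, and give $X$ the number $0$.

The flip of factors $k$ and $k+1$ of $T$ is $s_k\otimes s_{d-k}$. So the conditions on the $s_k$ in (5) say that $u$ is antisymmetric. The map $\omega$ is a $\mathfrak g_0$-isomorphism from the antisymmetric tensors onto $\Lambda^d\mathfrak g_{-1}\otimes X$. Also, $E'\otimes E''$ is the space of $\mathfrak n_0^+$-invariants in $T_\mu$. For the first assertion it remains to prove, for antisymmetric $u$, that
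$$\mathfrak g_1\,\omega(u)=0\iff(x_1\otimes1)u=(1\otimes x_d)u.\tag{6}$$

Define $D(y)=\sum_{i,j}f_{ij}\otimes e_{ij}y$ for $y\in K(X)$. Then $D(y)=0$ if and only if $\mathfrak g_1y=0$. Put
$$C=\sum B_{jl}\otimes B_{lj}-\sum A_{ik}\otimes A_{ki},$$
and let $C_{pq}$ be its action in factors $p$ and $q$ of $T$. By (1), for $f\in\mathfrak g_{-1}$,
$$\sum_{i,j}f_{ij}\otimes[e_{ij},f]=\sum[B_{jl},f]\otimes B_{lj}-\sum[A_{ik},f]\otimes A_{ki}.$$

Let $\omega_1:T\to\mathfrak g_{-1}\otimes\Lambda^{d-1}\mathfrak g_{-1}\otimes X$ take the exterior product of factors $2,\dots,d$. Let $\sigma_k$ move factor $k$ to the front. Commute $e_{ij}$ through a product of $d$ elements of $\mathfrak g_{-1}$. Its bracket with the $k$-th element acts on the later elements and on $X$. Hence
$$D\omega(u)=\sum_{k=1}^d(-1)^{k-1}\omega_1\sigma_k\Big(C_{k0}+\sum_{l>k}C_{kl}\Big)u=\sum_{k=1}^d\omega_1\Big(C_{10}+\sum_{l>k}C_{1l}\Big)u,$$
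because $\sigma_ku=(-1)^{k-1}u$. By antisymmetry, $\omega_1C_{1l}u$ is the same for all $l\ge2$. Therefore
$$D\omega(u)=d\,\omega_1\Big(C_{10}+\tfrac12\sum_{l\ge2}C_{1l}\Big)u .$$

For $l\ge2$ we have $C_{1l}=\phi^W_{1l}-\phi^V_{1l}$, where $\phi^W_{1l}$ and $\phi^V_{1l}$ flip only the $W$-parts and only the $V$-parts of the two factors. Antisymmetry gives $\phi^V_{1l}u=-\phi^W_{1l}u$. So $\frac12C_{1l}u=\phi^W_{1l}u$.

The first factor of $T$ consists of the first copy of $V$ and the last copy of $W$. Thus $C_{10}+\sum_{l\ge2}\phi^W_{1l}=1\otimes x_d-x_1\otimes1$, and
$$D\omega(u)=d\,\omega_1\big((1\otimes x_d-x_1\otimes1)u\big).$$
The operator $1\otimes x_d-x_1\otimes1$ commutes with permutations of factors $2,\dots,d$. The map $\omega_1$ is injective on tensors antisymmetric in those factors. This proves (6).

Finally, send $u$ to the linear map $\varphi\mapsto(\varphi\otimes1)u$ from $E'^\vee$ to $E''^\tau$. The equations (5) say that this map commutes with $s_1,\dots,s_{d-1},x_1$. These elements generate $H_d$. ∎

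**Proof of Theorem A.** If $d$ is not defined, both sides of the equivalence fail. Otherwise take $X'=L(a)$ and $X''=L(b)$.

If either pair is not admissible, then $E'=0$ or $E''=0$ by (H3). If both are admissible, then (H2), (H3) and Proposition 1 identify the space of invariants with
$$\operatorname{Hom}_{H_d}\big(Z(\mathfrak m(a,a')),\,Z(\mathfrak m(b,b')^\#)\big).$$
The theorem follows from (H1) and Schur's lemma. ∎

## 4. The closed formula

In this section $L(a)$ and $L(b)$ are finite-dimensional. The following lemma is Young's seminormal form. We prove it because the normalization matters.

**Lemma 2.** *The vectors $\xi_c$, for $c\in\mathcal W(a,a')$, form a basis of $E(L(a),a')$. With $t=c_{k+1}-c_k$,*
$$x_k\xi_c=c_k\xi_c,\qquad s_k\xi_c=t^{-1}\xi_c+g(t)\,\xi_{s_kc}.$$
*Here $g(t)=1$ for $t\ge2$, $g(t)=1-t^{-2}$ for $t\le-2$, and the last term is absent for $t=\pm1$.*

*Proof.* Let $z,l,r$ be as in (2), with $z$ generating a copy of the finite-dimensional module $L(l)$. By Pieri's rule, $L(l)\otimes V$ has a highest vector $y=\sum_iz_i\otimes v_i$ whose labels are $l$ with entry $r$ raised by one. Comparing Casimir eigenvalues gives $\Omega y=l_ry$.

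By weights, $z_i=0$ for $i>r$ and $z_r\in\mathbb Cz$. For $k<i$, the equation $A_{ki}y=0$ gives $A_{ki}z_k=-z_i$. For $i<r$ we have $A_{ii}z_i=(l_i+i-2)z_i$. The $v_i$-component of $\Omega y=l_ry$ is $\sum_kA_{ki}z_k=l_rz_i$, which now reads
$$(l_r-l_i+1)z_i=\sum_{k>i}A_{ki}z_k\qquad(i<r).$$
The scalar on the left is nonzero, since $l_i\ge l_r+2$. So $z_r\ne0$. Normalizing $z_r=z$ and solving the recursion gives $y=\Theta_rz$. Iterating Pieri's rule proves the basis statement and the formula for $x_k$.

We always have $t\ne0$, and $s_kc\in\mathcal W(a,a')$ exactly when $|t|\ge2$. By the relations of $H_d$, the vector $(s_k-t^{-1})\xi_c$ lies in the joint eigenspace with eigenvalue $s_kc$. So it is zero if $t=\pm1$, and it is a multiple of $\xi_{s_kc}$ otherwise.

Suppose $t\ge2$. Then step $k$ raises a position $j$ and step $k+1$ raises a position $i<j$. The later operators $\Theta$ are linear and commute with $\mathfrak{gl}_m$-maps, so we may assume $d=k+1$.

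Let $z$ be the vector reached after $k-1$ steps. By (2), the coefficient of $z\otimes v_i\otimes v_j$ is $0$ in $\Theta_i\Theta_jz$. It is $1$ in both $s_k\Theta_i\Theta_jz$ and $\Theta_j\Theta_iz$. So the multiple is $1$. The case $t\le-2$ follows from $s_k^2=1$. ∎

**Proof of Theorem B.** The joint eigenvalues of the $x_k$ on $E'^\vee$ are the words in $\mathcal W(a,a')$. Those on $E''^\tau$ are the reversed words of $\mathcal W(b,b')$. By Proposition 1, a primitive vector forces a common eigenvalue. This proves necessity.

Any two standard tableaux of a skew shape are connected by admissible adjacent transpositions. Hence each nonempty set $\mathcal W$ is a single class under interchanges of adjacent letters that differ by at least $2$. Reversal respects such interchanges. So if it sends one word of $\mathcal W(a,a')$ into $\mathcal W(b,b')$, it is a bijection between the two sets.

Assume this. Put $\epsilon_c=(-1)^{\operatorname{inv}(c)}$ and $u=\sum_c\epsilon_c\,\xi_c\otimes\eta_{\bar c}$. By Lemma 2, $u\neq0$ and $(x_1\otimes1)u=(1\otimes x_d)u$. With $t=c_{k+1}-c_k$ in each summand, the lemma also gives
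$$(s_k\otimes1)u=\sum_c\epsilon_c\big(t^{-1}\xi_c\otimes\eta_{\bar c}+g(t)\,\xi_{s_kc}\otimes\eta_{\bar c}\big),$$
$$(1\otimes s_{d-k})u=\sum_c\epsilon_c\big(-t^{-1}\xi_c\otimes\eta_{\bar c}+g(-t)\,\xi_c\otimes\eta_{\overline{s_kc}}\big).$$
In the last term replace $c$ by $s_kc$. This changes the signs of both $t$ and $\epsilon_c$, so the two lines add up to zero.

Thus $u$ lies in (5), and $\omega(u)$ is primitive. Uniqueness follows from Theorem A. ∎

**Example.** For $\mathfrak{gl}(2|2)$, take $a=b=(p,q)$ with $p-q\in\mathbb Z_{\ge2}$, and $a'=b'=(p+1,q+1)$. Formula (4) gives
$$-2\Big(f_{11}f_{22}+\frac{f_{11}f_{12}A_{21}+f_{11}f_{21}B_{21}}{q-p+1}\Big)(1_a\otimes1_b).$$

## 5. Verma modules

Homomorphisms $M(\mu)\to M(\lambda)$ correspond to $\mathfrak n^+$-invariants in $M(\lambda)_\mu$. Let $d$ be as in §3 and put $F=\Lambda^d\mathfrak g_{-1}$. Let $Y\subset F\otimes M_0(\lambda)$ be the $\mathfrak g_0$-submodule generated by all primitive vectors of weight $\mu$. Then $\mathfrak g_1Y=0$, and the centre of $U(\mathfrak g_0)$ acts on $Y$ by scalars.

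Consider the $\mathfrak g_0$-map
$$\Pi:F\to\Lambda^dV\otimes S^dW,\qquad f_{i_1j_1}\cdots f_{i_dj_d}\mapsto(v_{i_1}\wedge\dots\wedge v_{i_d})\otimes w_{j_1}\cdots w_{j_d}.$$
For $d\le m$, let $\pi:F\to\mathbb C$ be the coefficient of the monomial $f_{11}f_{21}\cdots f_{d1}$. Equivalently, $\pi$ is $\Pi$ followed by the coefficient of the highest weight vector. In particular $\pi(\mathfrak n_0^-F)=0$.

**Lemma 3.** *If $Y\ne0$, then $d\le\min(m,n)$ and $\pi\otimes1:Y\to M_0(\lambda)$ is an injective map of $U(\mathfrak n_0^-)$-modules.*

The proof evaluates leading symbols at a regular nilpotent element, in the spirit of Kostant [K].

*Proof.* Filter $M_0(\lambda)$ by the subspaces $U_k(\mathfrak g_0)(1_a\otimes1_b)$, where $U_k$ is the usual degree filtration. The associated graded module is $S(\mathfrak n_0^-)$. Regard it as the ring of polynomial functions of a pair $(P,Q)$ of strictly upper triangular matrices of sizes $m$ and $n$. In this identification $A_{ik}$ has symbol $P_{ki}$ and $B_{jl}$ has symbol $Q_{lj}$.

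Let $0\ne y\in Y$. Its leading term is a nonzero polynomial function $\bar y(P,Q)$ with values in $F$. Pairs in which $P$ and $Q$ each have a single Jordan block are dense. Fix such a pair with $\zeta:=\bar y(P,Q)\ne0$.

*Step 1: the odd equations.* Put $N=1\otimes Q-P\otimes1$, acting on $V\otimes W$, and let $R=\ker N$. The operator $e_{ij}$ acts on $\Lambda\mathfrak g_{-1}\otimes M_0(\lambda)$ as
$$\sum_{k,l}\frac{\partial}{\partial f_{kl}}\otimes[e_{ij},f_{kl}]$$
plus an operator on the first factor alone.

By (1), the symbol of $[e_{ij},f_{kl}]$ is $\delta_{ik}Q_{jl}-\delta_{jl}P_{ik}$. This is the coefficient of $f_{ij}$ in $Nf_{kl}$. So the leading part of the equation $e_{ij}y=0$ says that contraction with the linear form $f_{ij}^*\circ N$ kills $\zeta$. These forms span the annihilator of $R$. Hence $\zeta\in\Lambda^dR$.

*Step 2: the central equations.* For $s\ge1$, the central element
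$$\sum A_{i_0i_1}A_{i_1i_2}\cdots A_{i_si_0}$$
acts by scalars on $Y$ and on $M_0(\lambda)$. Expand its action on $F\otimes M_0(\lambda)$ according to how many of the $s+1$ factors act on $F$.

- If none does, the term is a scalar.
- If at least two do, the term raises the filtration by at most $s-1$.
- The terms in which exactly one does raise the filtration by at most $s$. Their total symbol is $(s+1)\sum_{i,k}(P^s)_{ik}A_{ik}$, acting on $F$.

It follows that each $P^s\in\mathfrak{gl}_m$ with $s\ge1$, acting on $F$ as a derivation, kills $\zeta$.

*Step 3: linear algebra.* Let $r=\min(m,n)$. Choose invertible upper triangular matrices $G$ and $G'$ that conjugate the standard Jordan blocks $v_i\mapsto v_{i-1}$ and $w_j\mapsto w_{j-1}$ to $P$ and $Q$. The cokernel of $N$ is isomorphic to $\mathbb C[t]/(t^m,t^n)$, so $\dim R=r$. A basis of $R$ is
$$\varphi_k=\sum_{i+j=k+1}Gv_i\otimes G'w_j\qquad(1\le k\le r).$$
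We have $(P\otimes1)\varphi_k=\varphi_{k-1}$, with $\varphi_0=0$. Since $\zeta\ne0$, we get $d\le r$.

With $t$ acting as $P\otimes1$, the space $R$ is dual to $\mathbb C[t]/(t^r)$. So $\Lambda^dR$ is dual to a quotient of the space of antisymmetric polynomials in $t_1,\dots,t_d$. The derivation $P^s$ is dual to multiplication by $t_1^s+\dots+t_d^s$.

The antisymmetric polynomials are generated by the Vandermonde determinant over the algebra generated by these power sums. Therefore the common kernel of the $P^s$ on $\Lambda^dR$ has dimension at most one. It contains $\varphi_1\wedge\dots\wedge\varphi_d$, so $\zeta$ is a nonzero multiple of this vector.

The coefficient of $f_{i1}$ in $\varphi_k$ is zero for $i>k$ and nonzero for $i=k$. Thus $\pi(\varphi_1\wedge\dots\wedge\varphi_d)$ is a triangular determinant with nonzero diagonal. Hence $\pi(\zeta)\ne0$, and so $(\pi\otimes1)y\ne0$.

Finally, $\pi\otimes1$ is $U(\mathfrak n_0^-)$-linear because $\pi(\mathfrak n_0^-F)=0$. ∎

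**Proof of Theorem C.**

*Uniqueness.* We adapt the classical argument for Verma modules [H, §§4.1–4.2]. Suppose $Y\ne0$. By Lemma 3, $Y$ is isomorphic as a $U(\mathfrak n_0^-)$-module to a left ideal of the Noetherian domain $U(\mathfrak n_0^-)$. This has two consequences. Every nonzero $\mathfrak g_0$-map $M_0(\mu)\to Y$ is injective. And any two nonzero submodules of $Y$ have nonzero intersection.

Two primitive vectors of weight $\mu$ give embeddings $\psi_1,\psi_2:M_0(\mu)\to Y$. These must send the simple socle of $M_0(\mu)$ onto the same submodule. By Schur's lemma, $\psi_1-\kappa\psi_2$ kills the socle for some $\kappa\in\mathbb C$. This map is not injective, so it is zero.

*Necessity.* Let $y$ be a primitive vector of weight $\mu$. By Lemma 3, $(\Pi\otimes1)y\ne0$. Hence $\Lambda^dV\otimes M(a)$ has a highest vector with labels $a'$.

This module has a filtration with quotients $M(a+\varepsilon_I)$, where $I$ runs over the $d$-element subsets of $\{1,\dots,m\}$ and $\varepsilon_I$ is the indicator vector. So $M(a')$ has a nonzero map to one of these quotients, and $a'\uparrow a+\varepsilon_I$ for some $I$.

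The proof of Lemma 3 applies equally with $V$ and $W$ exchanged. So $b'\uparrow b+\varepsilon_J$ for some $d$-element subset $J$ of $\{1,\dots,n\}$.

For each $s\ge1$, some central element of $U(\mathfrak g)$ acts on every Verma module $M(a;b)$ by $\sum_ia_i^s-\sum_jb_j^s$. This is the description of the centre by supersymmetric polynomials [CW, §2.2]. Its values at $\lambda$ and $\mu$ agree, so
$$\sum_{i\in I}\big((a_i+1)^s-a_i^s\big)=\sum_{j\in J}\big((b_j+1)^s-b_j^s\big)\qquad(s\ge1).$$
The polynomials $(t+1)^s-t^s$ span $\mathbb C[t]$. Hence the multisets $\{a_i\}_{i\in I}$ and $\{b_j\}_{j\in J}$ coincide. Choose a bijection $i\mapsto j(i)$ from $I$ to $J$ with $a_i=b_{j(i)}$. Then $S=\{\gamma_{i,j(i)}:i\in I\}$ has the required properties.

*Existence.* Fix a set $S$ of pairwise orthogonal positive odd roots. Orthogonality means that no two of its roots $\gamma_{ij}$ share a first index or a second index. Put $\nu=\lambda-\sum_{\gamma\in S}\gamma$. Let $\lambda$ vary in the affine space
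$$\mathcal A=\{\lambda:\ a_i=b_j\text{ for all }\gamma_{ij}\in S\}.$$

Call $\lambda\in\mathcal A$ generic if no two entries of $a$, and no two entries of $b$, differ by an integer. The generic points form the complement of countably many hyperplanes of $\mathcal A$. So they are Zariski dense.

At a generic point, $M(\lambda)=K(\lambda)$, the weight $\nu$ is dominant, and both pairs of tuples are admissible. Both multisegments equal $\sum_{\gamma_{ij}\in S}[a_i]$. This is the only multisegment with its support, so it is fixed by $\#$. By Theorem A, $M(\lambda)$ has a primitive vector of weight $\nu$.

In PBW bases, the simple root vectors act on $M(\lambda)_\nu$ by matrices of fixed size whose entries are polynomial in $\lambda$. Having a nonzero common kernel is a Zariski closed condition. So a primitive vector of weight $\nu$ exists for every $\lambda\in\mathcal A$.

By the uniqueness part, this vector generates a copy of $M_0(\nu)$ that is killed by $\mathfrak g_1$. If $\mu\uparrow\nu$, this copy contains $M_0(\mu)$. Its highest vector is primitive of weight $\mu$. ∎

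## 6. Proof of Theorem D

First let $k=1$. Take
$$a=b=(0,1,0,0),\qquad a'=b'=(1,2,0,1),\qquad d=3.$$

*The module $L(a)$.* The tuples $l\uparrow a$ are $a$, $(0,0,1,0)$ and $(0,0,0,1)$. The quotient $M(a)/M(0,0,1,0)$ is locally finite for the $\mathfrak{sl}_2$ in positions $2,3$. So its composition factors $L(l)$ satisfy $l_2>l_3$, which leaves only $l=a$. Hence this quotient is $L(a)$.

*The Hecke module.* Put $E=E(L(a),a')$, and let $\mathfrak u\subset\mathfrak{gl}_4$ be the span of the $A_{ip}$ with $i>p$. The contravariant form identifies $E^\vee$ with the $a'$-weight space of the $\mathfrak u$-coinvariants of $L(a)\otimes V^{\otimes3}$.

The coinvariants of $M(l)\otimes V^{\otimes3}$ are $1_l\otimes V^{\otimes3}$. For $l=(0,0,1,0)$ the weight $a'$ does not occur, since $a'-l$ has a negative entry. By right exactness, $E^\vee$ has a basis consisting of the six permutations of the class
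$$y=1_a\otimes v_{i_1}\otimes v_{i_2}\otimes v_{i_3},\qquad(i_1,i_2,i_3)=(1,2,4).$$

To compute $x_qy$, write $i=i_q$ and $y=z\otimes v_i\otimes z'$. Then
$$x_qy=\sum_pA_{ip}z\otimes v_p\otimes z'.$$
The terms with $p>i$ vanish. The term $p=i$ is $(a_i+i-1)y$. Each term with $p<i$ equals $-y$ in the coinvariants. So $x_qy=a_iy$. Therefore
$$E^\vee\cong H_3\otimes_{\mathbb C[x_1,x_2,x_3]}\mathbb C_{(0,1,0)}.$$

*Two homomorphisms.* There are exactly two simple modules with support $\{0,0,1\}$:
$$Z_1=Z([0,1]+[0]),\qquad Z_2=Z([1]+[0]+[0]).$$
By (H2), $\tau$ interchanges them. One of them is a quotient of $E^\vee$, so it has a joint eigenvector with eigenvalue $(0,1,0)$. This word is a palindrome, so the other has such an eigenvector too. By Frobenius reciprocity, $E^\vee$ maps onto $Z_1\oplus Z_2$.

Dualizing and twisting shows that $E^\tau$ contains $Z_1\oplus Z_2$. Thus $\dim\operatorname{Hom}_{H_3}(E^\vee,E^\tau)\ge2$. Proposition 1 gives two independent primitive vectors of weight $\mu$.

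*General $k$.* Concatenate $k$ copies of these tuples, shifted by complex numbers that are distinct modulo $\mathbb Z$. The same argument shows that $L(a)$ is the quotient of $M(a)$ by the $k$ corresponding Verma submodules. It also shows that $E^\vee$ is induced from the tensor product of $k$ shifted copies of the $H_3$-module above.

Inducing simple modules whose supports lie in distinct cosets of $\mathbb Z$ gives the simple module attached to the sum of their multisegments [Z]. So $E^\vee$ maps onto the direct sum of all $2^k$ simple modules with the relevant support. Duality and $\tau$ permute these modules, so $E^\tau$ contains the same direct sum. Proposition 1 gives $2^k$ independent primitive vectors of one weight. ∎
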